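\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A resolvent proof of diffusive decay]{A resolvent proof of the diffusive
decay of the environment viewed by the particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Buyer and Mourrat on the $t^{-d/2}$
decay of the variance for the environment viewed by a random walk among
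independent conductances, bounded below and with finite second moment. The proof
rests on the fact that resolvents contract $\ell^1$. It needs no heat kernel
estimate in the random environment and no Gronwall-type lemma, and it gives an
explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which a random walk among random conductances
averages a local function of its environment; see \cite{Bi} for background on the
model. We begin with the setting and the statement.

Let $\B^d$ be the set of nearest-neighbor edges of $\Z^d$. An \emph{environment}
is an element $\omega$ of $\Omega:=[1,\infty)^{\B^d}$. We equip $\Omega$ with a
product measure $\P:=\mu^{\B^d}$, with expectation $\E$, and with the shifts
$(\theta_z\omega)_{x,y}:=\omega_{x+z,y+z}$. Given $\omega$, the walk
$(X_t)_{t\ge0}$ crosses each adjacent edge $e$ at rate $\omega_e$, and
$E_x^\omega$ denotes its expectation when it starts from $x$. It is classical that
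the walk almost surely does not explode, and that $\P$ is reversible for
$(\theta_{X_t}\omega)_{t\ge0}$, the \emph{environment viewed by the particle}
\cite{DFGW,Mo}.

We identify a function $f\colon\Omega\to\R$ with its translation invariant
extension $f(x,\omega):=f(\theta_x\omega)$. It is \emph{local} if it depends on the
conductances of finitely many edges. These edges form $\supp(f)$, and $\#\supp(f)$
is the number of their endpoints.

The result to be proved is \cite[Theorem 1.1]{dBM}.

\begin{thm}\label{thm:main}
Let $d\ge3$, and let $\mu$ be a law on $[1,\infty)$ with finite second moment. For
every local function $f$ with $\E[f]=0$, every $x\in\Z^d$ and every $t>0$,
\begin{equation}\label{eq:main}
\E\Big[\big(E_x^\omega[f(X_t,\omega)]\big)^2\Big]
\le C\,\E[\omega_{\cdot,\cdot}^2]\,\#\supp(f)^2\,\frac{\E[f^2]}{t^{d/2}},
\end{equation}
where $C$ depends only on $d$. One can take $C=96\,d^{3+d/2}$.
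\end{thm}

We now place the theorem and its proof among earlier works.

Without any moment assumption, Mourrat \cite{Mo} obtained the rate $t^{-1}$ for
$d\ge3$, and the rate $t^{2-d/2}$ for bounded local $f$. Gloria, Neukamm and Otto
\cite{GNO} reached optimal rates for bounded conductances, and de Buyer and Mourrat
\cite{dBM} adapted their method to the present setting. The proof in \cite{dBM}
applies the Efron--Stein inequality to the semigroup and expands by Duhamel's
formula. It then inserts a heat kernel bound valid in every environment, and solves
a nonlinear integral inequality by a dyadic argument. Heat kernel estimates also
underlie the later results for degenerate conductances in \cite{GiM,AN}.

\smallskip

Here we use the resolvent in place of the semigroup. Raising one conductance
changes the resolvent equation by a source term carried by two sites. Since the
resolvent contracts $\ell^1(\Z^d)$, the total change in the solution is bounded by
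the size of this source, which the energy controls. It follows that a fixed power
of the resolvent, applied to $f$, is hardly more sensitive to one conductance than
$f$ itself. A Nash-type inequality then bounds the derivative of an explicit
function of time, and one integration gives \eqref{eq:main}. Apart from the facts
on the model recalled above, we use only the Efron--Stein inequality and the
spectral theorem for bounded operators. The argument also secures the form of the
prefactor in \eqref{eq:main}, which in \cite{dBM} relies on a lemma that needs a
correction (see Section~\ref{sec:prefactor}).

\smallskip

Several ingredients are borrowed. Pairing a Nash inequality with a norm that stays
bounded under the evolution is Liggett's method \cite{Li}. It was brought to this
model in \cite{Mo}, the work closest to ours, from which we take the idea of
estimating the variance of spatial averages, as well as the comparison with the
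resolvent of the simple random walk. Varying one conductance in the equation and
applying a variance inequality is the technique of \cite{GO,GNO,dBM}. Iterated
resolvents were used to study the bottom of the spectrum in \cite{GlM}. What we add
is the $\ell^1$ estimate of Lemma~\ref{lem:resolvent} and its use through the
identity \eqref{eq:derivative}.

\medskip

Notation is fixed in the next subsection. Section~\ref{sec:proof} gives the proof
of the theorem, followed by the three lemmas it uses. Section~\ref{sec:remarks}
contains remarks on the method and on the prefactor.

\subsection{Notations}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and
norm of $L^2(\P)$, and $|\cdot|_p$ for the norm of $\ell^p(\Z^d)$. With
$e_1,\dots,e_d$ the canonical basis, we set
$D_ig(\omega):=g(e_i,\omega)-g(0,\omega)$. All functions on $\Omega$ are
measurable.

To deal only with bounded operators, we cap the jump rates at a level $L\ge1$. No
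estimate will depend on $L$. For $h\colon\Z^d\to\R$ and $g\colon\Omega\to\R$, let
\[
A^\omega h(x):=\sum_{y\sim x}(\omega_{x,y}\wedge L)\big(h(x)-h(y)\big),
\qquad Ag(\omega):=\big(A^\omega g(\cdot,\omega)\big)(0).
\]
Thus $-A^\omega$ generates the walk with capped rates, and
$Ag(\cdot,\omega)=A^\omega g(\cdot,\omega)$. Let $A_0$ be the operator $A$ for
$L=1$, which corresponds to the simple random walk. By translation invariance, $A$
and $A_0$ are bounded and self-adjoint on $L^2(\P)$, and
\begin{equation}\label{eq:forms}
\langle g,Ag\rangle=\sum_{i=1}^d\E\big[(\omega_{0,e_i}\wedge L)(D_ig)^2\big]
\ge\sum_{i=1}^d\|D_ig\|^2=\langle g,A_0g\rangle .
\end{equation}
The matrix $(1+tA^\omega)^{-1}=\int_0^\infty e^{-s}e^{-stA^\omega}ds$ is symmetric
and stochastic, so it contracts both $\ell^1(\Z^d)$ and $\ell^\infty(\Z^d)$. We set
$R_t:=(1+tA)^{-1}$. If $g$ is bounded, then $R_tg$ is the bounded function given
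for every $\omega$ by $R_tg(\cdot,\omega)=(1+tA^\omega)^{-1}g(\cdot,\omega)$, and
it has the same mean as $g$.

Finally, let $\xi$ have law $\mu$ and be independent of $\omega$. From now on $\E$
also averages over $\xi$, and $M:=\E[\xi^2]^{1/2}\ge1$. For an edge $e$, let
$\omega^e$ be the environment obtained by replacing $\omega_e$ with
$\max(\omega_e,\xi)$. We measure the sensitivity of $g$ to one conductance by
\[
[g]:=\Big(\sum_{i=1}^d\E\big[\,|\Delta_ig|_1^2\,\big]\Big)^{1/2},
\qquad\text{where}\quad
\Delta_ig(x):=g(x,\omega^{\{0,e_i\}})-g(x,\omega),\quad x\in\Z^d .
\]

\section{Variance decay from resolvents: proof of Theorem \ref{thm:main}}
\label{sec:proof}

The proof combines two estimates. The simple random walk averages any centered $g$
at rate $t^{-d/2}[g]^2$ (Lemma~\ref{lem:average}), and $[R_t^df]$ is bounded
uniformly in $t$ (Lemma~\ref{lem:resolvent}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
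Assume first that $f$ is bounded. For each $i$, at most $\#\supp(f)$ of the
variables $\Delta_if(x)$, $x\in\Z^d$, are not identically zero. Each has second
moment at most $2\|f\|^2$ by Lemma~\ref{lem:ES}. Hence
\begin{equation}\label{eq:local}
[f]^2\le2d\,\#\supp(f)^2\,\|f\|^2 .
\end{equation}

Let $u:=R_t^df$ and $K:=16d^2M^2[f]^2$. Using in turn \eqref{eq:forms}, the
inequality $1-s\le e^{-s}$, Lemma~\ref{lem:average} and
Lemma~\ref{lem:resolvent}, we get
\begin{equation}\label{eq:nash}
\langle u,(1-tA)u\rangle\le\langle u,(1-tA_0)u\rangle
\le\langle u,e^{-tA_0}u\rangle\le t^{-d/2}[u]^2\le Kt^{-d/2}.
\end{equation}
Up to a power of $t$, the left side is a derivative. Indeed, with
$\beta:=d-\frac12$ and $\lambda\ge0$,
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\,\frac{t^\beta}{(1+t\lambda)^{2\beta}}
=\beta t^{\beta-1}\frac{1-t\lambda}{(1+t\lambda)^{2d}} .
\end{equation}
By the spectral theorem and \eqref{eq:nash}, therefore,
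\[
\frac{d}{dt}\Big(t^\beta\langle f,R_t^{2\beta}f\rangle\Big)
=\beta t^{\beta-1}\langle u,(1-tA)u\rangle\le\beta Kt^{\beta-1-d/2}.
\]
We integrate from $0$. Since $\beta>d/2$ and $\beta/(\beta-d/2)\le3$, this gives
$\langle f,R_t^{2\beta}f\rangle\le3Kt^{-d/2}$ for all $t>0$. As
$e^{-2t\lambda}\le(1+t\lambda/\beta)^{-2\beta}$, we conclude that
\begin{equation}\label{eq:capped}
\|e^{-tA}f\|^2\le\langle f,R_{t/\beta}^{2\beta}f\rangle
\le48\,d^{2+d/2}M^2[f]^2\,t^{-d/2}.
\end{equation}

It remains to remove the truncations. Set $f_t(\omega):=E_0^\omega[f(X_t,\omega)]$.
The capped walk can be coupled to agree with $X$ until $X$ reaches an endpoint of
an edge with $\omega_e>L$. Since $X$ visits finitely many sites before time $t$, we
have $e^{-tA}f\to f_t$ almost surely as $L\to\infty$. Fatou's lemma,
\eqref{eq:capped} and \eqref{eq:local} now give \eqref{eq:main} for $x=0$, hence
for all $x$ by translation invariance. For general $f\in L^2(\P)$, apply this to
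$f\mathbf 1_{\{|f|\le n\}}$ minus its mean, whose support lies in $\supp(f)$, and
let $n\to\infty$. Both sides of \eqref{eq:main} converge, because $f\mapsto f_t$ is
a contraction of $L^2(\P)$.
\end{proof}

We turn to the lemmas. The first is a standard inequality, written so that
conductances are only ever increased.

\begin{lem}[Efron--Stein inequality]\label{lem:ES}
If $Z\colon\Omega\to\R$ is bounded, then
\[
\Var(Z)\le\sum_{e\in\B^d}\E\big[(Z(\omega^e)-Z(\omega))^2\big],
\]
and each term of the sum is at most $2\|Z\|^2$.
\end{lem}

\begin{proof}
Let $\tilde\omega^e$ be $\omega$ with $\omega_e$ replaced by $\xi$. The usual form
of the inequality is
$\Var(Z)\le\sum_e\frac12\E[(Z(\tilde\omega^e)-Z(\omega))^2]$. See
\cite[Theorem 3.1]{BLM} for finitely many variables; the countable case follows by
martingale convergence and Jensen's inequality. Exchanging $\omega_e$ and $\xi$
shows that the events $\{\xi>\omega_e\}$ and $\{\xi<\omega_e\}$ contribute equally
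to each expectation. Thus
\[
\E\big[(Z(\omega^e)-Z(\omega))^2\big]
=\tfrac12\E\big[(Z(\tilde\omega^e)-Z(\omega))^2\big]\le2\|Z\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:average}
If $g$ is bounded and $\E[g]=0$, then for all $t>0$,
\[
\langle g,e^{-tA_0}g\rangle\le\min(1,t^{-d/2})\,[g]^2 .
\]
\end{lem}

\begin{proof}
Let $q$ be the law at time $t/2$ of the simple random walk started at $0$. By
Parseval's identity and the bound $1-\cos k\ge2k^2/\pi^2$ on $[-\pi,\pi]$,
\[
|q|_2^2=\Big(\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2t(1-\cos k)}dk\Big)^d
\le\min(1,t^{-d/2}).
\]
The function $Z:=e^{-tA_0/2}g=\sum_xq(x)g(x,\cdot)$ is centered, with variance
$\langle g,e^{-tA_0}g\rangle$. If $e=\{y,y+e_i\}$, then shifting the environment by
$y$ shows that $Z(\omega^e)-Z(\omega)$ has the law of $\sum_xq(x+y)\Delta_ig(x)$.
Lemma~\ref{lem:ES} and Young's convolution inequality
$|a*b|_2\le|a|_2|b|_1$ give
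\[
\Var(Z)\le\sum_{i=1}^d\E\Big[\sum_{y}\Big(\sum_xq(x+y)\Delta_ig(x)\Big)^2\Big]
\le|q|_2^2\,[g]^2.\qedhere
\]
\end{proof}

The last lemma is the main step.

\begin{lem}\label{lem:resolvent}
Let $d\ge3$. If $f$ is bounded and $\E[f]=0$, then $[R_t^df]\le4dM[f]$ for all
$t>0$.
\end{lem}

\begin{proof}
Set $u_j:=R_t^jf$. Fix $j\ge1$ and $i$, and let $\omega':=\omega^{\{0,e_i\}}$. The
equation $(1+tA^\omega)u_j(\cdot,\omega)=u_{j-1}(\cdot,\omega)$ holds in every
environment. Subtracting it from the same equation in $\omega'$, we find
\[
(1+tA^{\omega'})\Delta_iu_j
=\Delta_iu_{j-1}+t\,\delta\,D_iu_j(\omega)\,
\big(\mathbf 1_{\{0\}}-\mathbf 1_{\{e_i\}}\big),
\]
where $\delta:=(\omega'_{0,e_i}\wedge L)-(\omega_{0,e_i}\wedge L)\in[0,\xi]$. The
function $\Delta_iu_j$ is bounded, so we may apply $(1+tA^{\omega'})^{-1}$. This
operator contracts $\ell^1(\Z^d)$, whence
\[
|\Delta_iu_j|_1\le|\Delta_iu_{j-1}|_1+2t\,\xi\,|D_iu_j(\omega)| .
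\]
Now $\xi$ is independent of $D_iu_j(\omega)$, so Minkowski's inequality and
\eqref{eq:forms} yield
\begin{equation}\label{eq:step}
[u_j]\le[u_{j-1}]+2M\,t\,\langle u_j,Au_j\rangle^{1/2}.
\end{equation}

To bound the last term, note that
$t^2\lambda(1+t\lambda)^{-2j}\le(t^{-1}+\lambda)^{-1}$ for $\lambda\ge0$. Moreover
$A\ge A_0$, and inversion reverses the order of positive definite operators,
because $\langle f,B^{-1}f\rangle=\sup_h(2\langle f,h\rangle-\langle h,Bh\rangle)$.
Therefore
\begin{equation}\label{eq:energy}
\begin{aligned}
t^2\langle u_j,Au_j\rangle
&\le\langle f,(t^{-1}+A)^{-1}f\rangle\le\langle f,(t^{-1}+A_0)^{-1}f\rangle\\
&=\int_0^\infty e^{-s/t}\langle f,e^{-sA_0}f\rangle\,ds\le3[f]^2,
\end{aligned}
\end{equation}
by Lemma~\ref{lem:average} and
$\int_0^\infty\min(1,s^{-d/2})\,ds=d/(d-2)\le3$. Applying \eqref{eq:step} for
$j=1,\dots,d$, we obtain $[u_d]\le(1+2\sqrt3\,dM)[f]\le4dM[f]$.
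\end{proof}

\section{Additional remarks}\label{sec:remarks}

\subsection{Where the assumptions are used}

The second moment of the conductance enters only in \eqref{eq:step}, and the
condition $d\ge3$ is essential only in \eqref{eq:energy}. Locality serves only to
bound $[f]$. The proof therefore also shows that
$\E[f_t^2]\le48\,d^{2+d/2}M^2[f]^2t^{-d/2}$ for every bounded centered $f$, local
or not.

The choice of resolvents matters in Lemma~\ref{lem:resolvent}. For the semigroup,
the sum of the $d$ energy terms in \eqref{eq:step} would become the integral of
$\langle e^{-sA}f,Ae^{-sA}f\rangle^{1/2}$ over $s\in[0,t]$. The comparison in
\eqref{eq:energy} bounds this integrand by a multiple of $[f]/s$, which just fails
to be integrable at infinity.

\subsection{Discussion of the prefactor}\label{sec:prefactor}

In \cite{dBM}, the prefactor in \eqref{eq:main} is read off from Lemma~2.6 (we
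follow the arXiv version). That lemma concerns a non-increasing $C^1$ function
$a\ge0$ which, for some $\alpha>1/2$ and with $b:=\sqrt{-2aa'}$, satisfies
\[
a(t)\le\kappa\Big((t+1)^{-\alpha}+\int_0^t(t-s+1)^{-\alpha}b(s)\,ds\Big),
\qquad t\ge0 .
\]
It asserts that $a(t)\le C_\alpha\max(\kappa,a(0))(t+1)^{-\alpha}$, with $C_\alpha$
depending only on $\alpha$. The dependence on $\kappa$ cannot be linear, however.
Take $\kappa\ge2^\alpha$ and $a(t)=\exp(-4^\alpha t/\kappa^2)$, so that
$b=2^{\alpha+1/2}a/\kappa$. The hypothesis holds for $t\le1$ thanks to the first
term, and for $t\ge1$ thanks to the integral over $[t-1,t]$. Yet
$a(\kappa^2)=\exp(-4^\alpha)$, while the asserted bound at $t=\kappa^2$ is at most
$C_\alpha\kappa^{1-2\alpha}$, which tends to $0$ as $\kappa\to\infty$.

This example concerns only the constant in the lemma, and not the exponent of $t$.
The proof in Section~\ref{sec:proof} uses no lemma of this kind, and shows that the
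theorem holds exactly as stated in \cite{dBM}.

\end{document}
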